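\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\def\proof{\noindent{\it Proof.}\;}
\def\qed{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\GG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\tq}{\tilde q}

\begin{document}

\title{Strange duality in the equivariant quantum $K$-theory\\
of (co)minuscule homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the localized quantum $K$-theory of a minuscule homogeneous space, taken equivariantly for a distinguished circle, has an involution which permutes Schubert classes up to explicit units and exchanges $\cO(-1)$ with a Seidel element. It degenerates to the strange duality of Chaput, Manivel and Perrin, and its construction is uniform. For the other cominuscule spaces the duality changes the space: it matches $LG(n,2n)$ with $OG(n+2,2n+4)$, and an odd quadric with the quadric of twice its dimension. The case of quadrics shows that the circle cannot in general be replaced by any other torus.
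\end{abstract}

\section{Introduction}

The quantum cohomology of a (co)minuscule space has, once $q$ is inverted, a degree reversing involution which permutes the Schubert classes up to scalars and powers of $q$. This {\it strange duality} was found for Grassmannians by Postnikov \cite{Po} and Hengelbrock \cite{He}. Chaput, Manivel and Perrin \cite{cmp2} proved it in general, one case at a time and with a computer for $E_7$. In this paper we lift it to equivariant quantum $K$-theory.

Let $G$ be a simple, simply connected complex group, with maximal torus $T$, simple roots $\alpha_1,\dots,\alpha_r$ and highest root $\theta$. Let $X=G/P$ be the cominuscule space defined by $\alpha_k$, with fundamental weight $\varpi$. We call $X$ {\it minuscule} if $G$ is simply laced; every minuscule variety has such a presentation. For $w\in W^P\simeq W/W_P$, let $X^w$ be the opposite Schubert variety, of codimension $\ell(w)$, and $\cO^w$ the class of its structure sheaf. By \cite{fin} the quantum $K$-product is polynomial in $q$, so we may take $QK_T(X)=K_T(X)[q]$. We set
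$$J=1-\cO^{s_k},\qquad \Sigma=e^{-\theta}+(1-e^{-\theta})q^{-1}\cO^{s_\theta},\qquad
R_T=QK_T(X)[q^{-1},J^{-1}].$$
Thus $J=e^{-\varpi}L$, where $L$ is the class of $\cO(-1)$, and $\Sigma$ is a unit, the Seidel element attached to $\theta^\vee$. A nonzero coweight $\gamma$ spans a circle $S\subset T$. Let $\kk=\Q(t^{1/c_G})$, where $c_G$ is the order of the centre of $G$. Specializing $e^\lambda$ to $t^{\langle\lambda,\gamma\rangle}$ gives the $\kk$-algebra
$$R_S(X)=R_T\otimes_{R(T)}\kk=QK_S(X)[q^{-1},J^{-1}]\otimes_{R(S)}\kk .$$

Write $\theta^\vee=\sum n_i\alpha_i^\vee$ and put $n_0=1$. If $s_{i_1}\cdots s_{i_\ell}$ is a reduced word for $w\in W^P$, let $d(w)$ count its letters $s_k$, and let
$$y(w)=\prod_{j=1}^{\ell}(1-t^{n_{i_j}}),\qquad y_q=\prod_{i=0}^r(1-t^{n_i})^{n_i}.$$
Finally $w_P$ denotes the longest element of $W_P$.

\begin{theo}[Strange duality]\label{main}
Let $X$ be minuscule. Define $\gamma$ by $\langle\alpha_k,\gamma\rangle=1$ and $\langle\alpha_j,\gamma\rangle=n_j-n_i$ for $j\ne k$, where $i$ is the neighbour of $j$ on the way to $k$ in the Dynkin diagram. There are an integer $m>0$ and classes
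$$B(w)=\Sigma^{e(w)}[\cO_{Y(w)}],\qquad e(w)\in\Z,\quad Y(w)\ \mbox{a $W$-translate of $X^w$},$$
such that, with $\tq=q\Sigma^{-m}$, the $\kk$-algebra $R_S(X)$ has an involution $\iota$ satisfying
$$\iota(J)=\Sigma,\qquad \iota(\tq)=y_q\,\tq^{-1},\qquad
\iota(B(w))=y(w)\,\tq^{-d(w)}B(w_Pw).$$
\end{theo}

The classes $B(w)$ are given by formula (\ref{defB}). For a Grassmannian, $\gamma=\varpi^\vee$, $m=1$ and $B(w)=[\cO_{w^{-1}X^w}]$. In types $D$ and $E$, $\gamma$ is conjugate to the fundamental coweight of the branch node.

To treat the other cominuscule spaces, let $\Lambda=W^P\times\Z$. For $\mu=(w,d)$ put
$$\cO^\mu=q^d\cO^w,\qquad \deg\mu=\ell(w)+d\,c_1(X),\qquad y(\mu)=y(w)y_q^d.$$
A {\it Schubert family} is a family $(B^\mu)_{\mu\in\Lambda}$ in which $B^{(w,d)}$ is the product of $q^d$, a power of $\Sigma$, and the class of a $W$-translate of $X^w$. An example is $B^{(w,d)}=\tq^{\,d}B(w)$.

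\begin{theo}\label{comin}
Let $(X,X^\natural)$ be $(LG(n,2n),OG(n+2,2n+4))$ with $n\ge3$, or the pair of quadrics $(\cQ^{2n-1},\cQ^{4n-2})$ with $n\ge2$. There are circles $S,S^\natural$, Schubert families on both spaces, a degree reversing bijection $\iota:\Lambda\to\Lambda^\natural$, and a $\kk$-algebra isomorphism $\iota:R_S(X)\to R_{S^\natural}(X^\natural)$, such that
$$\iota(J)=\Sigma,\qquad\iota(\Sigma)=J,\qquad\iota(B^\mu)=y(\mu)B^{\iota\mu}.$$
\end{theo}

For $X$ minuscule we put $X^\natural=X$ and $S^\natural=S$. The duality exchanges the Bott parameter with the equivariant parameter, which has the following consequence.

\begin{coro}\label{spec}
For every (co)minuscule space $X$ there is a ring isomorphism
$$QK(X)_\Q[q^{-1},J^{-1}]\;\simeq\;QH^*_{S^\natural}(X^\natural)_\Q[q^{-1}]/(\tau-1),$$
where $\tau$ is the equivariant parameter. It sends $\cO^\mu$ to the class of a translate of the Schubert variety indexed by $\iota\mu$, multiplied by a positive rational number and by powers of $q$ and $\Sigma$.
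\end{coro}

When both parameters are set to zero, Theorem \ref{main} becomes the theorem of \cite{cmp2} for minuscule spaces. One might hope for an involution on every cominuscule space, equivariant for the whole torus, or sending $q$ itself to a multiple of $q^{-1}$. Each of these hopes fails.

\begin{theo}\label{sharp}
Let $X$ be a quadric of dimension $N\ge5$. Let $T'\subset T$ be any subtorus, possibly trivial, and let $F$ be the fraction field of $R(T')$. Let $\varphi$ be a ring automorphism of $R_T\otimes_{R(T)}F$ with $\varphi(F)=F$.
\begin{enumerate}
\item $\varphi(q)\notin F^\times q^{-1}$.
\item If $\varphi(J)\in F^\times\Sigma$, $\varphi(\Sigma)\in F^\times J$ and $q\varphi(q)\in F^\times J^\Z\Sigma^\Z$, then $N$ is even and $T'$ is conjugate to the circle of Theorem \ref{main}.
\end{enumerate}
\end{theo}

We do not classify the admissible tori for other spaces.

Earlier work on strange duality concerns ordinary quantum cohomology. It is identified with complex conjugation in \cite{cmp3}, again case by case, and it is related to Peterson's theory in \cite{LS} and, for Grassmannians, in \cite{CR}. The model for our argument is the fact that the minuscule quantum Chevalley operator is a cyclic element in the sense of Kostant \cite{Ko} (see \cite{LT}), and so commutes with a weighted transpose of itself. We show that in suitable bases the $K$-theoretic Chevalley operator of \cite{chev} is an element of Coxeter type in a loop group. These bases are attached to orientations of the affine Dynkin diagram. The combinatorics of orientations is borrowed from the theory of quivers \cite{BGP,DR}, where $\gamma$ is known as the defect.

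\section{Slices of the quantum Hasse diagram}

\subsection{The affine Weyl group}

We call the elements of $\Lambda$ {\it shapes}; they are the quantum shapes of \cite{BCP1}. Let $\alpha_0=\delta-\theta$ be the affine simple root, and put $a_i=e^{\alpha_i}$, with $e^\delta=1$. For $\mu=(w,d)$ and $0\le i\le r$, let $h_i(\mu)=\langle\alpha_i,w\varpi^\vee\rangle\in\{0,\pm1\}$. If $h_i(\mu)=1$, define $\mu+i$ to be $(s_iw,d)$ for $i\ne0$, and $(s_\theta w,d+1)$ for $i=0$. This raises the degree by one and is a bijection onto the shapes with $h_i=-1$. Its inverse is written $\mu\mapsto\mu-i$.

Let $M=QK_T(X)[q^{-1}]$. Since $J$ is invertible in $K_T(X)[[q]]$, the ring $M$ embeds in $R_T$, and the same holds for subtori. Left translations define an action of $W$ on $M$ by ring automorphisms, which fix $q$ and $L$ and satisfy, for $i\ne0$,
\begin{equation}\label{si}
s_i\cO^\mu=\begin{cases}a_i\cO^\mu+(1-a_i)\cO^{\mu-i}&\mbox{if }h_i(\mu)=-1,\\
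\cO^\mu&\mbox{otherwise;}\end{cases}
\end{equation}
see \cite{MNS}. We also use the equivariant Seidel formula \cite{BCP2,IKN}: if $v$ is the longest element of $W^P$, then
\begin{equation}\label{seidel}
\cO^v\star v(\cO^w)=q^{d(w)}\cO^{vw}.
\end{equation}
The next lemma is the part we need of the affine action underlying \cite{Ka}.

\begin{lemm}
The operator $s_0(x)=\Sigma\star s_\theta(x)$ is an involution of $M$ and satisfies (\ref{si}).
\end{lemm}

\proof By (\ref{seidel}), the map $\Pi(x)=\cO^v\star v(x)$ permutes the basis $(\cO^\mu)$. As $v\alpha_k=-\theta$, we have $h_0(\Pi\mu)=h_k(\mu)$ and $\Pi(\mu+k)=\Pi\mu+0$. So $\Pi s_k\Pi^{-1}$ satisfies (\ref{si}) for $i=0$. It has the form $x\mapsto x_0\star s_\theta(x)$, and evaluating at $1$ gives $x_0=\Sigma$.\qed

The $s_i$ commute with $q$ and $L$, hence extend to $R_T$. By (\ref{si}), $s_i$ and $s_j$ commute if $i,j$ are not adjacent. A word $u$ in the $s_i$, with image $\bar u\in W$, acts by $u(x)=u(1)\bar u(x)$; from now on we omit the sign $\star$. Since $K_T(X)$ is generated over $R(T)$ by $W$-invariant classes,
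\begin{equation}\label{fix}
\mbox{if $\bar u\gamma=\gamma$, then $u(x)$ and $u(1)x$ have the same image in $R_S(X)$.}
\end{equation}

\subsection{Slices}\label{slices}

Let $\Omega_0$ be an acyclic orientation of a finite connected graph. A {\it slice} is an integer valued function $\xi$ on the vertices with $\xi_i-\xi_j\in\{0,1\}$ for each arrow $i\to j$. Reversing the arrows with $\xi_i-\xi_j=1$ gives an acyclic orientation $\Omega_\xi$. Increasing $\xi_i$ by one gives a slice exactly when $i$ is a source of $\Omega_\xi$. We denote this slice by $\xi+i$ and call the move a {\it flip}; it reverses the arrows at $i$. Flipping each vertex once, in an order compatible with the arrows, leads to $\xi+\one$.

The minimum of two slices is a slice. If $\xi\le\xi'$, the set $\{i:\xi_i<\xi'_i\}$ contains the ancestors in $\Omega_\xi$ of each of its elements. So $\xi'$ is reached from $\xi$ by a chain of flips. By induction on the length, two such chains differ by exchanges of consecutive flips at non adjacent vertices. Consequently, if invertible operators $g_{\xi,i}$ are attached to the flips, and $g_{\xi,i}g_{\xi+i,j}=g_{\xi,j}g_{\xi+j,i}$ for distinct sources $i,j$, there is a unique family $(G_\xi)$ with
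\begin{equation}\label{flat}
G_0=1,\qquad G_{\xi+i}=G_\xi\, g_{\xi,i}.
\end{equation}
On the affine Dynkin diagram, the choice $g_{\xi,i}=s_i$ defines words $u_\xi$, up to commutations and cancellations. The word $c=u_\one$ is a Coxeter element, and $u_{\xi+\one}=c\,u_\xi$.

\subsection{From slices to shapes}

From here to the end of Section \ref{minus}, $X$ is minuscule. We identify roots with coroots, and the shape $(w,d)$ with the weight $w\varpi-d\delta$. Then $h_i(\mu)=(\mu,\alpha_i)$, $\mu+i=\mu-\alpha_i$, $\delta=\sum n_i\alpha_i$ and $(\mu,\delta)=0$. The affine Weyl group is transitive on $\Lambda$.

Define $\Omega_0$ on the affine diagram by orienting the finite diagram away from $k$, and the remaining edges towards $0$. For $x=\sum x_i\alpha_i$ and $x'=\sum x'_i\alpha_i$ consider the Euler form
$$E_\xi(x,x')=\sum_ix_ix'_i-\sum_{i\to j\ {\rm in}\ \Omega_\xi}x_ix'_j .$$
One has $E_\xi(x,x')+E_\xi(x',x)=(x,x')$ and $E_{\xi+i}(s_ix,s_ix')=E_\xi(x,x')$. Moreover $E_\xi(x,\alpha_i)=x_i$ for a source $i$, and $E_\xi(\alpha_i,x)=x_i$ for a sink. Let $p_0=\delta$ in type $A$, and $p_0=\alpha_1+\dots+\alpha_r$ otherwise. We put
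$$\mu_\xi=u_\xi^{-1}\varpi,\qquad p_\xi=u_\xi^{-1}p_0 .$$
A flip is {\it idle} if it does not change $\mu_\xi$.

\begin{lemm}\label{comb}
\begin{enumerate}
\item If $i$ is a source of $\Omega_\xi$, then $\mu_{\xi+i}$ is $\mu_\xi$ or $\mu_\xi-\alpha_i$. Moreover $\mu_{\xi+\one}=\mu_\xi-p_\xi$ and $(\mu_{\xi+\one},x)=-E_\xi(x,p_\xi)$.
\item If $h_i(\mu_\xi)=1$, the successive flips at the proper ancestors of $i$ are idle, and they turn $i$ into a source.
\item The map $\xi\mapsto\mu_\xi$ is onto $\Lambda$. Its fibres are finite and connected by idle flips.
\item There is $m>0$ with $\mu_{\xi+m\one}=\mu_\xi-\delta$ for all $\xi$.
\end{enumerate}
\end{lemm}

\proof The identity $(\mu_\xi,x)=E_\xi(p_\xi,x)$ is immediate for $\xi=0$ and is preserved by flips. We claim that $p_\xi\ge0$. In type $A$ it is $\delta$. Otherwise it is a real root, which can change sign in a flip at $i$ only if it equals $\pm\alpha_i$, with $i$ a source or a sink. But then $(\mu_\xi,\delta)=E_\xi(p_\xi,\delta)=\pm n_i$, which is absurd.

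So for a source $i$, the number $h_i(\mu_\xi)=(p_\xi)_i$ is $0$ or $1$. A flip at $j$ changes only the $j$-th coefficient of $p_\xi$. Hence, on the way from $\xi$ to $\xi+\one$, the flip at $i$ subtracts $(p_\xi)_i\alpha_i$ from the shape. This proves 1, and shows that all coefficients of $p=p_\xi$ are $0$ or $1$.

If $h_i(\mu_\xi)=p_i-\sum_{j\to i}p_j$ equals $1$, then $p_i=1$ and $p_j=0$ for all $j\to i$. In type $A$ this forces $i$ to be a source. Otherwise the diagram is a tree and the root $p$ has connected support, so $p$ vanishes at all proper ancestors of $i$. This gives 2.

In the same way, if $h_i(\mu_\xi)=-1$, the last formula of 1 shows that $p_{\xi-\one}$ vanishes at the proper descendants of $i$. Undoing the flips at these vertices makes $i$ a sink without changing the shape. The image of $\xi\mapsto\mu_\xi$ is therefore stable under all the $s_i$, and equals $\Lambda$. The fibres are finite because $\mu_\xi$ is monotone in $\xi$ and $\mu_{\xi+\one}\ne\mu_\xi$. If $\mu_\xi=\mu_{\xi'}$ and $\eta=\min(\xi,\xi')$, then $\mu_\eta-\mu_\xi$ and $\mu_\eta-\mu_{\xi'}$ are equal and have disjoint supports. So they vanish, and 3 follows.

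For 4 it suffices to treat $\xi=0$. In type $A$ take $m=1$. Otherwise, a maximal slice in the fibre over $\varpi-\delta$ has $k$ as its only source. Its orientation is then $\Omega_0$, so this slice is constant.\qed

\section{The quantum product by $\cO(-1)$}\label{prod}

Let $V$ be the free $R(T)$-module with basis $[\mu]$, $\mu\in\Lambda$. Put $f_i[\mu]=[\mu+i]$ and $e_i[\mu]=[\mu-i]$, with the value zero when the shape is not defined. For $i\ne j$ we have $e_jf_i=f_ie_j$, both sides being zero if $i,j$ are adjacent. These operators commute with the shift $Q[\mu]=[\mu-\delta]$. Let
$$C_j(a)=(1-f_j)(1+(1-a)e_j).$$
If $h_j(\mu)=0$ this operator fixes $[\mu]$. On a pair $u=[\mu]$, $u'=[\mu+j]$ it acts by
$$u\mapsto u-u',\qquad u'\mapsto au'+(1-a)u .$$

For a source $i$ of $\Omega_\xi$ and any vertex $j$, define a linear operator $g_{\xi,i}$, and an operator $\sigma_{\xi,j}$ semilinear with respect to the action of $s_j$ on $R(T)$, by
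$$g_{\xi,i}[\mu]=a_i^{(\mu-\mu_{\xi+i})_i}(1-f_i)[\mu],\qquad
\sigma_{\xi,j}[\mu]=a_j^{E_\xi(\alpha_j,\,\mu_\xi-\mu)}\bigl(1+(a_j^{-1}-1)e_j\bigr)[\mu].$$
Flips at distinct sources give commuting operators, so (\ref{flat}) defines automorphisms $G_\xi$ of $V$.

\begin{lemm}\label{exch}
We have $\sigma_{\xi,j}\,g_{\xi,i}=g_{\xi,i}\,\sigma_{\xi+i,j}$. For $i=j$, both sides send $[\mu]$ to $C_j(a_j)[\mu]$.
\end{lemm}

\proof Let $l=(\mu-\mu_{\xi+i})_i$. Let $\lambda$ and $\lambda'$ be the exponents of $a_j$ in the definitions of $\sigma_{\xi,j}[\mu]$ and $\sigma_{\xi+i,j}[\mu]$.

Suppose that $i\ne j$ are joined by $b\ge0$ edges. Then $s_j(a_i)=a_ia_j^b$. Since $E_\xi(\alpha_j,\alpha_i)=0$, the exponent $\lambda$ is the same for $\mu$ and $\mu-\alpha_i$, and $\lambda'=\lambda+bl$. Both sides thus send $[\mu]$ to $a_i^la_j^{\lambda'}(1-f_i)(1+(a_j^{-1}-1)e_j)[\mu]$.

Suppose that $i=j$, and write $a=a_j$. Then $\lambda'=-l$ and $\lambda=l-h_j(\mu)$, so both sides fix $[\mu]$ if $h_j(\mu)=0$. For a pair $u=[\mu]$, $u'=[\mu+j]$, the left hand side gives
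$$a^{-l}\bigl(a^{l-1}u-a^l(u'+(a^{-1}-1)u)\bigr)\quad\mbox{and}\quad a\bigl(u'+(a^{-1}-1)u\bigr).$$
The right hand side gives $u-u'$ and $u'+(1-a)(u-u')$. These agree with each other and with $C_j(a)$.\qed

\begin{prop}\label{model}
There is an isomorphism of $R(T)$-modules $R_T\simeq V$ under which, for every slice $\xi$,
$$\cO^{\mu_\xi}=G_\xi[\mu_\xi],\quad s_j=G_\xi\sigma_{\xi,j}G_\xi^{-1},\quad
L=e^{\mu_{\xi+\one}}G_{\xi+\one}G_\xi^{-1},\quad q=G_{\xi+m\one}\,Q\,G_\xi^{-1}.$$
\end{prop}

\proof Every flip satisfies $g_{\xi,i}[\mu_{\xi+i}]=[\mu_{\xi+i}]$. By Lemma \ref{comb}, the rule $\cO^{\mu_\xi}\mapsto G_\xi[\mu_\xi]$ therefore defines a linear map $M\to V$. It is injective, because $G_\xi[\mu]$ is a unit multiple of $[\mu]$ plus terms of higher degree. We view $M$ as a submodule of $V$, and call $s'_j,L',q'$ the operators on the right hand sides.

\smallskip\noindent{\sc The reflections.} By Lemma \ref{exch}, $s'_j$ does not depend on $\xi$. If $h_j(\mu_\xi)\ge0$, it fixes $\cO^{\mu_\xi}$. If $h_j(\mu)=1$, choose $\xi$ with $\mu_\xi=\mu$ and $j$ a source. Then
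$$s'_j\cO^{\mu+j}=G_\xi C_j(a_j)[\mu+j]=a_j\cO^{\mu+j}+(1-a_j)\cO^\mu .$$
So $s'_j=s_j$ on $M$.

\smallskip\noindent{\sc The line bundle.} The definitions give $e^{\mu_{\xi+\one+i}}g_{\xi+\one,i}=e^{\mu_{\xi+\one}}g_{\xi,i}$, so $L'$ does not depend on $\xi$. Part 1 of Lemma \ref{comb} gives $\sigma_{\xi+\one,j}=a_j^{(\mu_{\xi+\one},\alpha_j)}\sigma_{\xi,j}$, so $L'$ commutes with $s'_j$. If $i_0,\dots,i_r$ is an order compatible with $\Omega_\xi$, then
\begin{equation}\label{cox}
L'G_\xi[\mu]=e^\mu\,G_\xi(1-f_{i_0})\cdots(1-f_{i_r})[\mu].
\end{equation}
For $\xi=dm\one$ and $\mu=\varpi-d\delta$, this reads $L'(q^d)=e^\varpi q^d(1-\cO^{s_k})=Lq^d$. If $L'$ and $L$ agree on $\cO^{\mu+j}$, they agree on $\cO^\mu$, by (\ref{si}) and because $V$ is torsion free. Any slice lies below some $dm\one$, so $L'=L$ on $M$.

\smallskip\noindent{\sc Surjectivity.} We show that $G_\xi[\mu_\eta]\in M$ for $\xi\ge\eta$, by induction on $\sum(\xi_i-\eta_i)$. Put $\mu=\mu_\eta$, and write $\xi=\xi'+i$ with $\xi'\ge\eta$. If $h_i(\mu)\ne1$, then $G_\xi[\mu]$ is a multiple of $G_{\xi'}[\mu]$. Otherwise it is a combination of $G_{\xi'}[\mu]$ and $G_\xi[\mu+i]$. Flipping $\eta$ at the proper ancestors of $i$ and then at $i$ gives a slice $\eta'\le\xi$ of shape $\mu+i$, so the induction hypothesis applies to both terms.

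It follows that each element of $V$ is sent into $M$ by a power of $L'$. As $L'$ is bijective, $V=M[L^{-1}]=R_T$.

\smallskip\noindent{\sc The quantum parameter.} Since $g_{\xi+m\one,i}Q=Qg_{\xi,i}$, the operator $q'$ does not depend on $\xi$. It commutes with $L'$ and sends $\cO^\mu$ to $\cO^{\mu-\delta}$. So $q'=q$.\qed

In particular $1=[\varpi]$, and $Q$ is the multiplication by $qL^{-m}$ times a character. The ring $R_T$ is free over $R(T)[Q^{\pm1}]$ with basis $[w\varpi]$, $w\in W^P$.

On the $\Q$-span of this basis, the $e_i,f_i$ with $i\ne0$ generate a simple Lie algebra $\g$ of the type of $G$, acting in its minuscule representation of highest weight $\varpi$ (see \cite{Gr}). Let $\GG$ be the corresponding connected linear group. The operator $Q^{-1}f_0$ has weight $\theta$ and commutes with $e_1,\dots,e_r$. The adjoint representation occurs once in the endomorphisms of a fundamental representation, so $Q^{-1}f_0$ is a root vector of $\g$. The same holds for $Qe_0$.

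Put $K=\kk(Q)$. For any circle $S$, multiplication embeds $R_S(X)_K=R_S(X)\otimes_{\kk[Q^{\pm1}]}K$ in the algebra of square matrices of size $|W^P|$ over $K$. This matrix algebra also contains $\g_K$.

\begin{coro}\label{rank}
For any circle $S$, we have $\dim_K(R_S(X)_K\cap\g_K)\ge\operatorname{rank}\g$.
\end{coro}

\proof First work over the fraction field of $R(T)[Q^{\pm1}]$. By (\ref{cox}) for $\xi=0$, the matrix of $L$ is polynomial in $Q$. At $Q=0$ it is triangular, with the distinct diagonal entries $e^{w\varpi}$. So $L$ generates our algebra, which is then the commutant of $L$. Over an algebraic closure, (\ref{cox}) also shows that $L$ is a scalar multiple of an element of $\GG$. Its centralizer in $\g$ therefore has dimension at least $\operatorname{rank}\g$.

This is the required bound for the kernel of the linear map from $R_T\otimes\Q$ to matrices modulo $\g$. That map is between free modules, so its rank cannot increase under specialization.\qed

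\section{Strange duality}

\subsection{A criterion for multiplicativity}

\begin{lemm}\label{regular}
Let $U$ be a product of operators $C_j(t^b)$, with arbitrary integers $b$, taken along a chain of flips from $0$ to $l\one$, where $l>0$. Then $U$ is a regular semisimple element of $\GG(K)$.
\end{lemm}

\proof The condition is open, so it suffices to check it for one complex value of $(t,Q)$. Take $t=1$ and $Q=\epsilon^{c_1(X)}$. Conjugation by ${\rm diag}(\epsilon^{\ell(w)})$ turns $U$ into $\bigl(\prod_i(1-\epsilon f_i)\bigr)^l$, evaluated at $Q=1$. Its logarithm is $-l\epsilon\sum_if_i+O(\epsilon^2)$. Now $\sum_{i=0}^rf_i$ is a cyclic element, hence is regular semisimple by \cite[\S6]{Ko}. So $U$ is regular semisimple for small $\epsilon\ne0$.\qed

\begin{lemm}\label{crit}
Let $R,R'$ be commutative $\kk[Q^{\pm1}]$-algebra structures on $V\otimes\kk$, with unit $[\varpi]$, which both satisfy the bound of Corollary \ref{rank}. Let $\iota:R\to R'$ be a $\kk$-linear bijection which fixes $[\varpi]$, conjugates $Q$ to a scalar multiple of $Q^{-1}$, and normalizes $\g_K$. Suppose that $\iota U\iota^{-1}=U'$ for some multiplication operators $U\in R$ and $U'\in R'$, one of which is regular semisimple in $\GG(K)$. Then $\iota$ is a ring isomorphism.
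\end{lemm}

\proof The centralizers $\h,\h'$ of $U,U'$ in $\g_K$ are conjugate under $\iota$, so both are Cartan subalgebras. We have $R_K\cap\g_K\subset\h$, with equality by the dimension bound. The weights of a minuscule representation have multiplicity one, so $\h$ generates an associative algebra of dimension $|W^P|$. This algebra must be $R_K$. Likewise $\h'$ generates $R'_K$.

Hence $\iota$ conjugates the multiplication by $x\in R$ to the multiplication by some $x'\in R'_K$. Evaluating at the unit gives $x'=\iota(x)$.\qed

\subsection{Minuscule spaces}\label{minus}

For any circle, define elements and linear endomorphisms of $R_S(X)$ by
\begin{equation}\label{defB}
B^{\mu_\xi}=u_\xi(\cO^{\mu_\xi})|_S,\qquad \Phi_\xi[\mu]=u_\xi(G_\xi[\mu])|_S .
\end{equation}
By (\ref{si}), idle flips do not change $B^{\mu_\xi}$, so $B^\mu$ is well defined. We have $B^{\mu_\xi}=\Phi_\xi[\mu_\xi]$, and Lemma \ref{exch} gives
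\begin{equation}\label{rec}
\Phi_0=1,\qquad\Phi_{\xi+j}=\Phi_\xi\,C_j(t^{\langle u_\xi\alpha_j,\gamma\rangle}).
\end{equation}
So $\Phi_\xi\in\GG(K)$. If $\bar c^{\,l}$ fixes $\gamma$, then (\ref{rec}), (\ref{fix}) and Proposition \ref{model} show that
\begin{equation}\label{period}
\Phi_{\xi+l\one}=U\Phi_\xi\quad\mbox{for all $\xi$, where $U=\Phi_{l\one}$ is a multiplication operator.}
\end{equation}

\medskip\noindent{\it Proof of Theorem \ref{main}.} The coweight of the theorem is given by $\langle x,\gamma\rangle=E_0(\delta,x)$. Hence $\langle u_\xi x,\gamma\rangle=E_\xi(\delta,x)$. It follows that $\bar c$ fixes $\gamma$, and that the factor in (\ref{rec}) is always the same matrix $C_j=C_j(t^{n_j})$.

The vertex $0$ can be flipped last in $c$, so $c^{-1}(1)=s_0(1)=\Sigma$. The element $u_\xi(1)$ is unchanged by flips at $j\ne0$, so it equals $c^{\xi_0}(1)$. By (\ref{fix}) we get, for $\mu_\xi=(w,d)$,
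$$B^{\mu_\xi}=\Sigma^{-\xi_0}q^d\,[\cO_{\bar u_\xi X^w}],\qquad B^{\mu-\delta}=\tq\,B^\mu .$$
We take $B(w)=B^{(w,0)}$.

Modulo $\delta$, the map $-w_P$ permutes the affine simple roots. It defines an involution $i\mapsto i^*$ of the affine diagram which exchanges $0$ and $k$. For a shape $\mu=\varpi-\sum N_i\alpha_i$ put $\iota\mu=\varpi+\sum N_i\alpha_{i^*}$. Then
$$\iota(w,d)=(w_Pw,-d-d(w)),\qquad h_{i^*}(\iota\mu)=-h_i(\mu),\qquad y(\mu)=\prod_i(1-t^{n_i})^{N_i}.$$
The linear involution $\kappa[\mu]=y(\mu)[\iota\mu]$ satisfies $\kappa Q\kappa=y_qQ^{-1}$ and
$$\kappa f_j\kappa=(1-t^{n_j})e_{j^*},\qquad \kappa e_j\kappa=(1-t^{n_j})^{-1}f_{j^*}.$$
So it normalizes $\g_K$, and
\begin{equation}\label{key}
\kappa\,C_j\,\kappa=\bigl(1-(1-t^{n_j})e_{j^*}\bigr)(1+f_{j^*})=C_{j^*}^{-1}.
\end{equation}
This identity is what dictates the coefficients $y(w)$.

We now lift $\iota$ to slices. In type $A$ let $\zeta=0$. Otherwise let $\zeta$ be a minimal slice of shape $\varpi$, so that its only sink is $0$. In both cases $\Omega_\zeta$ is the opposite of the image of $\Omega_0$ under $*$. Put $(\xi^*)_i=\zeta_i-\xi_{i^*}$. Then $\xi^*$ is a slice and $(\xi+j)^*+j^*=\xi^*$, whence $\mu_{\xi^*}=\iota\mu_\xi$. The slices $\xi^{**}$ and $\xi$ have the same orientation and the same shape, so they are equal.

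By (\ref{rec}) and (\ref{key}), the linear map
$$\iota=\Phi_{\xi^*}\,\kappa\,\Phi_\xi^{-1}$$
does not depend on $\xi$. Exchanging $\xi$ and $\xi^*$ shows that it is an involution. Evaluating at $\Phi_\xi[\mu_\xi]$ gives
$$\iota(B^\mu)=y(\mu)B^{\iota\mu}.$$
Replacing $\xi$ by $\xi+\one$ and using (\ref{period}) gives $\iota U\iota^{-1}=U^{-1}$ for $U=\Phi_\one$. By Lemmas \ref{regular} and \ref{crit}, $\iota$ is a ring homomorphism.

Finally $a_k$ and $a_0$ specialize to $t$ and $t^{-1}$, so
\begin{equation}\label{JS}
B^{\varpi-\alpha_k}=s_k\cO^{s_k}=1-tJ,\qquad B^{\varpi+\alpha_0}=q^{-1}\cO^{s_\theta}=\frac{1-t\Sigma}{1-t}.
\end{equation}
Since $\iota(B^{\varpi-\alpha_k})=(1-t)B^{\varpi+\alpha_0}$, we get $\iota(J)=\Sigma$.\qed

\subsection{Lagrangian Grassmannians}

Let $X=LG(n,2n)$ and $X^\natural=OG(n+2,2n+4)$, with $n\ge3$. On both spaces we use the coweight $\gamma=\varpi^\vee$. We prove Theorem \ref{comin} for the Schubert families
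\begin{equation}\label{BLG}
B^{(w,d)}=(q/\Sigma)^d\,[\cO_{w^{-1}X^w}].
\end{equation}

\subsubsection*{The Lagrangian side}

The affine simple roots are $\alpha_0=\delta-2\varepsilon_1$, $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $\alpha_n=2\varepsilon_n$. We call $0$ and $n$ the {\it ends}, and the other vertices {\it inner}. Orient the diagram as $n\to\cdots\to1\to0$. We identify the shape $(w,d)$ with the slice $\nu$ such that $\nu_0=d$ and
$$w\varpi=\sum_i(-1)^{\nu_i-\nu_{i-1}}\varepsilon_i .$$
The two meanings of $\nu+i$ then agree. Moreover $\deg\nu=\sum\nu_i$ and $y(\nu)=(1-t)^{\deg\nu}$.

Define $V,e_i,f_i$ as before, and let $D[\mu]=[\mu+\one]$, $Q=D^2$. Put $b_i=a_i$ for $i$ inner, $b_0=e^{-\varepsilon_1}$ and $b_n=e^{\varepsilon_n}$. Thus $b_i^2=a_i$ at the ends, and $\prod b_i=1$. Writing $x=\mu-\nu\in\Z^{n+1}$, we set
$$g_{\nu,i}[\mu]=\begin{cases}b_i^{1-x_i}[\mu]&\mbox{if $i$ is an end and $x_i$ is odd},\\
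b_i^{1-x_i}(1-f_i)[\mu]&\mbox{otherwise,}\end{cases}$$
$$\sigma_{\nu,j}[\mu]=a_j^{\,\bar x_j-\sum_{j\to l}x_l}\bigl(1+\rho\,(a_j^{-1}-1)e_j\bigr)[\mu].$$
The arrows are those of $\Omega_\nu$. Here $\bar x_j=x_j$ for $j$ inner and $\bar x_j=\lceil x_j/2\rceil$ at the ends. Also $\rho=b_j$ if $j$ is an end and $x_j$ is even, and $\rho=1$ otherwise.

\begin{prop}
There is an isomorphism $R_T\simeq V$ under which, for $\nu=(w,d)$,
$$\cO^\nu=G_\nu[\nu],\quad s_j=G_\nu\sigma_{\nu,j}G_\nu^{-1},\quad
L=e^{w\varpi}G_{\nu+2\cdot\one}G_\nu^{-1},\quad q=G_{\nu+\one}DG_\nu^{-1}.$$
In particular $Q=q^2J^{-1}$.
\end{prop}

\proof We first check that $\sigma_{\nu,j}g_{\nu,i}=g_{\nu,i}\sigma_{\nu+i,j}$. For adjacent vertices one always has $s_j(b_i)=b_ia_j$. So the proof of Lemma \ref{exch} applies unless $i=j$ is an end. In that case write $a=a_j$, $b=b_j$. The basis of $V$ splits into pairs $u=[\mu]$, $u'=[\mu+j]$, and $\mu-\nu$ takes the same value $x$ at $j$ and at its neighbour. The three operators are as follows.
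$$\begin{array}{c|cc|cc}
&u\ \ (x\mbox{ even})&u'\ \ (x\mbox{ even})&u\ \ (x\mbox{ odd})&u'\ \ (x\mbox{ odd})\\\hline
g_{\nu,j}&b^{1-x}(u-u')&b^{-x}u'&b^{1-x}u&b^{-x}u'\\
\sigma_{\nu,j}&b^{-x}u&b^{-x}(au'+(1-a)u)&b^{1-x}u&b^{-x}(bu'+(1-a)u)\\
\sigma_{\nu+j,j}&b^xu&b^{x-1}(bu'+(1-a)u)&b^{x-1}u&b^{x-1}(au'+(1-a)u)
\end{array}$$
Since $s_j(b)=b^{-1}$, both products give
\begin{equation}\label{endLG}
\begin{array}{lll}
x\mbox{ even}:&u\mapsto b(u-u'),&u'\mapsto au'+(1-a)u,\\
x\mbox{ odd}:&u\mapsto u,&u'\mapsto bu'+(1-a)u .
\end{array}
\end{equation}

We can now repeat the proof of Proposition \ref{model}. The case $x=0$ of (\ref{endLG}) gives $s'_j=s_j$ on $M$ at the ends. The operator $L'$ is independent of $\nu$ because $g_{\nu+2\cdot\one,i}=b_i^2g_{\nu,i}$, while the flip divides $e^{w\varpi}$ by $b_i^2$. It commutes with $s'_j$ because $\sigma_{\nu+2\cdot\one,j}=a_j^{\langle w\varpi,\alpha_j^\vee\rangle}\sigma_{\nu,j}$.

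For $\nu=d\one$, flip twice in the order $n,\dots,0$. Only $f_n$ acts nontrivially on $[\nu]$, and it appears only in the very first flip. The scalars multiply to $\prod b_i^3=1$. Hence $L'(q^d)=e^\varpi q^d(1-\cO^{s_n})$, and $L'=L$ on $M$ as before. The proof of surjectivity is unchanged. The formula for $q$ follows from $g_{\nu+\one,i}D=Dg_{\nu,i}$.\qed

Define $B^\nu$ and $\Phi_\nu$ as in (\ref{defB}). Since $\bar u_\nu^{-1}\varpi^\vee=w\varpi^\vee$, the element $\bar c$ fixes $\gamma$, and (\ref{BLG}) holds by the argument of Section \ref{minus}. For a source $j$ we have $\langle u_\nu\alpha_j,\gamma\rangle=1$. Thus $\Phi_{\nu+j}=\Phi_\nu C$, where $C=C_j(t)$ for $j$ inner, and $C$ is given by (\ref{endLG}) with $a=t$, $b=t^{1/2}$ at the ends. Also (\ref{period}) holds with $l=2$ and $U=J\Sigma^{-2}$.

\subsubsection*{The orthogonal side}

The affine diagram of $D_{n+2}$ is obtained from ours by replacing each end $i$ by two leaves $i',i''$. Let $n'$ define $X^\natural$, and let $0''$ be the affine vertex. Send a slice $\nu$ to the weight
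$$\varpi-\sum_{0<i<n}\nu_i\alpha_i-\sum_{i=0,n}\bigl(\lceil\nu_i/2\rceil\alpha_{i'}+\lfloor\nu_i/2\rfloor\alpha_{i''}\bigr).$$
Its pairing with an inner root $\alpha_i$ is $h_i(\nu)$. At an end, one of $\alpha_{i'},\alpha_{i''}$ has pairing $0$. The other has pairing $h_i(\nu)$, and the corresponding reflection performs or undoes the flip at $i$. So this map is a bijection $\Lambda\simeq\Lambda^\natural$, and we use it to identify the two modules $V\otimes\kk$. The two operators $Q$ agree, and $f_i=f_{i'}+f_{i''}$ at the ends.

Let $\g$ be the Lie algebra attached to $X^\natural$ in Section \ref{prod}. Then $R_S(X)$ also satisfies the bound of Corollary \ref{rank}. Indeed, $L$ has distinct eigenvalues on $K_T(X)$, so it generates $M$ over the fraction field of $R(T)[q]$. Since $J=q^2/Q$, the element $q$ generates $R_T$ over the fraction field of $R(T)[Q]$. Next, $q=G_\one D$ normalizes $\g$ over this field: $D$ permutes the $e_i$ and the $f_i$ of $X^\natural$, the diagonal factors of $G_\one$ rescale them, and its other factors lie in $\GG$. The automorphism so obtained is inner, because for $n+2\ge5$ an outer automorphism exchanges the two half-spin representations. Its fixed subalgebra thus has dimension at least $n+2$, and we conclude as in Corollary \ref{rank}.

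To $\nu$ we attach the slice $\xi(\nu)$ of the larger diagram with values $\nu_i$ at the inner vertices, $\nu_0$ at $0'$ and $0''$, $\nu_n$ at $n'$, and $\nu_n-1$ at $n''$. A flip of $\nu$ at an end becomes two flips, exactly one of which is idle. Starting from $\nu=0$, we see that $\mu_{\xi(\nu)}=\nu$. Write $\Phi^\natural_\nu$ for $\Phi_{\xi(\nu)}$. The exponent in (\ref{rec}) is now $h_j(\mu_\xi)$. So $\Phi^\natural_{\nu+j}=\Phi^\natural_\nu C^\natural$, where $C^\natural=C_j(t)$ for $j$ inner, while at an end $C^\natural$ is
\begin{equation}\label{endOG}
\begin{array}{lll}
x\mbox{ even}:&u\mapsto u-u',&u'\mapsto tu'+(1-t)u,\\
x\mbox{ odd}:&u\mapsto u-u',&u'\mapsto u'.
\end{array}
\end{equation}

For $X^\natural$ we have $\mu_{2\cdot\one}=\varpi-\delta$, so $\bar c^{\,2}$ fixes $\gamma$. Hence (\ref{period}) holds with $l=2$ and an operator $U^\natural$, which is regular semisimple by Lemma \ref{regular}. After restriction to $S^\natural$ we have $c^{-1}(1)=\Sigma$, and $c(1)=1$ because the first flip at $0''$ is idle. By (\ref{fix}), $c^l(1)$ restricts to $\Sigma^{-\lfloor l/2\rfloor}$. This proves (\ref{BLG}) for $X^\natural$.

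\subsubsection*{The duality}

Put $(\iota\nu)_i=-\nu_{n-i}$. With $x=\mu-\nu$ and $b=t^{1/2}$, define
$$\kappa_\nu[\mu]=(1-t)^{\deg\mu}\,b^{-\lfloor x_0/2\rfloor-\lfloor x_n/2\rfloor}\,[\iota\mu],
\qquad\iota=\Phi^\natural_{\iota\nu}\,\kappa_\nu\,\Phi_\nu^{-1}.$$
We claim that $\iota$ does not depend on $\nu$. This amounts to $\kappa_{\nu+j}=C^\natural\kappa_\nu C$, where $C^\natural$ belongs to the flip from $\iota(\nu+j)$ to $\iota\nu$. For $j$ inner this is (\ref{key}). At an end, take a pair $u=[\mu]$, $u'=[\mu+j]$. Then $v=[\iota(\mu+j)]$, $v'=[\iota\mu]$ is a pair of the same parity for $C^\natural$. Up to a common scalar, we have
$$\begin{array}{c|cccc}
&\kappa_\nu u&\kappa_\nu u'&\kappa_{\nu+j}u&\kappa_{\nu+j}u'\\\hline
x_j\mbox{ even}&v'&(1-t)v&bv'&(1-t)v\\
x_j\mbox{ odd}&v'&b^{-1}(1-t)v&v'&(1-t)v
\end{array}$$
By (\ref{endLG}), the claim reduces to $C^\natural(v'-(1-t)v)=v'$ and $C^\natural(tv+v')=v$ in the even case, and to $C^\natural v'=v'$ and $C^\natural(v+v')=v$ in the odd case. All four follow from (\ref{endOG}).

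Evaluating at $\Phi_\nu[\nu]$ gives $\iota(B^\nu)=y(\nu)B^{\iota\nu}$. Since $\kappa_{\nu+2\cdot\one}=t\kappa_\nu$, replacing $\nu$ by $\nu+2\cdot\one$ gives $\iota(t^{-1}U)\iota^{-1}=(U^\natural)^{-1}$. The map $\kappa_0$ inverts $Q$ up to a scalar, and exchanges the lines spanned by the $e_i$ of $X^\natural$ with those spanned by the $f_i$. So Lemma \ref{crit} applies to $\iota=\Phi_0^\natural\kappa_0$. Finally (\ref{JS}) holds on both spaces, which shows that $\iota$ exchanges $J$ and $\Sigma$.\qed

\subsection{Quadrics}

Let $X=\cQ^N$, with $N\ge3$ equal to $2r-1$ or $2r-2$. The weights of $T$ on $\mathbb C^{N+2}$ are $x_1^{\pm1},\dots,x_r^{\pm1}$, together with $1$ if $N$ is odd. Put $s=\lfloor(N-1)/2\rfloor$ and $z=L=x_1J$. For $0\le j\le s$ there is a Schubert class $A_j$ of codimension $j$, and a Schubert class $P_j$ given by the linear space with weights $x_1^{-1},\dots,x_{j+1}^{-1}$. For $N$ even there are also two middle classes $P^\pm$. The Chevalley formula of \cite{chev} gives the relations
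\begin{equation}\label{quad}
\begin{gathered}
A_j=(1-z/x_j)A_{j-1},\qquad (1-zx_{j+1})P_j=P_{j-1}\quad(j\ge2),\\
(1-zx_2)P_1=P_0+qz/x_1,\qquad(1-zx_1)P_0=q(1-z/x_1),\\
(1-z/x_{s+1})A_s=\begin{cases}(1+z)P_s&(N\mbox{ odd}),\\P^++P^--P_s&(N\mbox{ even}),\end{cases}
\qquad(1-zx_r^{\pm1})P^\pm=P_s ,
\end{gathered}
\end{equation}
the first of them for all $j\ge1$. They imply
\begin{equation}\label{char}
\prod_{j=1}^r(1-zx_j)(1-z/x_j)=q(1+z)^2(1-z)^{\epsilon},
\end{equation}
with $\epsilon=1$ for $N$ odd and $\epsilon=2$ for $N$ even. This equation is monic in $z$, irreducible, and of degree equal to the rank of $K(X)$. So it is the characteristic equation of $z$, and $M$ is a domain. Let $\pi_j=(1-z/x_j)/(1-zx_j)$; this is a $W$-translate of $P_0/q$. We deduce from (\ref{quad}) and (\ref{char}) that
\begin{equation}\label{pi}
\Sigma=\pi_1\pi_2,\qquad (P^+)^2=q\,\pi_1\cdots\pi_r .
\end{equation}

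\medskip\noindent{\it Proof of Theorem \ref{comin} for quadrics.} Take $(x_j)=(t,1,t,\dots,t)$ for $X=\cQ^{2n-1}$, and $(x_j)=(t,1,t,\dots,t,1,1)$ for $X^\natural=\cQ^{4n-2}$. Thus $t$ occurs $n-1$ times and $2n-3$ times respectively, and $J=z/t$. Translating the Schubert varieties by $W$ permutes and inverts the $x_j$ in (\ref{quad}). We only use translates for which $x_1=1$ and, on $X^\natural$, also $x_r=1$.

Let $\pi=P_0/q$ for a point of weight $1$. For our translates, the element $v$ of (\ref{seidel}) fixes the circle. Hence $\pi^2=1$, and multiplication by $\pi$ fixes $A_j$ and $P_j$ for $j\ge1$ and exchanges $P^+$ and $P^-$. Each of the two rings therefore splits as $R_+\times R_-$, with $\pi=\pm1$ on $R_\pm$. By (\ref{pi}), $(P^+)^2=q\Sigma^{2n-3}$ on $X^\natural$.

In $R_-$ the classes $A_j,P_j$ with $j\ge1$ vanish, so $z=1$ and $J=\Sigma=t^{-1}$. Thus $R_-=\kk[q^{\pm1}]$ and $R_-^\natural=\kk[(P^+)^{\pm1}]$.

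In $R_+$ and $R_+^\natural$ respectively, (\ref{quad}) gives
$$q(1+z)^2=(1-z)\bigl((1-tz)(1-z/t)\bigr)^{n-1},\qquad
q(1+z)^2=(1-z)^4\bigl((1-tz)(1-z/t)\bigr)^{2n-3}.$$
The four linear factors are pairwise coprime in $\kk[z]$ and $q$ is a unit, so they are units. By (\ref{quad}), both rings are then quotients of the localization of $\kk[z^{\pm1}]$ at these factors. Being infinite dimensional, they are equal to it. In this ring $\Sigma=(1-z/t)/(1-tz)$.

On $X$ put $\tq=q\Sigma^{1-n}$. Let $B_i=A_i=(1-z)(1-tz)^{i-1}$ for $1\le i<n$. Let $B_i=\Sigma^{1-n}P_{2n-1-i}$ for $n\le i\le2n-2$, the linear space having weights $1,t^{-1},\dots,t^{-1}$. Multiplying $1$, $\pi$ and the $B_i$ by the powers of $\tq$ gives a Schubert family. In $R_+$,
$$\tq=\frac{(1-z)(1-tz)^{2n-2}}{(1+z)^2},\qquad B_i=\frac{(1-z)(1-tz)^{i-1}}{1+z}\quad(i\ge n).$$

Define $\iota$ on $R_-$ by $\tq\mapsto y_qP^+/q$, where $y_q=(1-t)^3(1-t^2)^{2n-4}$. Define it on $R_+$ by the involutive substitution $z\mapsto(t-z)/(1-tz)$, under which
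$$1-z\mapsto\frac{(1-t)(1+z)}{1-tz},\qquad1+z\mapsto\frac{(1+t)(1-z)}{1-tz},\qquad1-tz\mapsto\frac{1-t^2}{1-tz}.$$
This is an isomorphism which exchanges $J$ and $\Sigma$ and fixes $\pi$. Let $y_i=y(w)$ for $\ell(w)=i$, that is $(1-t)(1-t^2)^{i-1}$ for $i<n$ and $(1-t)^2(1-t^2)^{i-2}$ for $i\ge n$. On both factors we find
$$\iota(B_i)=y_i\frac{P_i}{q},\quad\iota(\tq)=y_q\frac{P^+}{q},\quad
\iota(\tq B_i)=y_qy_i\Sigma^{2n-3}\frac{A_{2n-1-i}}{q},\quad\iota(\tq^2)=y_q^2\frac{\Sigma^{2n-3}}{q}.$$
Here the translates on $X^\natural$ are the following. The space $P_j$ has the weight $1$ once if $j<n$ and twice if $j\ge n$, and $P^+$ has it three times; all their other weights are $t^{-1}$. The class $A_j$ is $(1-z)(1-tz)^{j-1}$ if $j<n$, and $(1-z)^2(1-tz)^{j-2}$ if $j\ge n$. So the elements $y(\mu)^{-1}\iota(B^\mu)$ form a Schubert family on $X^\natural$, indexed with opposite degrees.\qed

\section{Specializations and obstructions}

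We use the standard fact that $QK_T(X)$ is a filtered ring whose associated graded ring is $QH^*_T(X)$, when $\cO^\mu$ is placed in degree $\deg\mu$ and the augmentation ideal of $R(T)$ in degree one (see \cite{BM} and the construction of the product in \cite[\S3]{chev}).

Let $\mathfrak o\subset\kk$ be the local ring at $t^{1/c_G}=1$. Introduce an indeterminate $\beta$ and put $\tau=(1-t)/\beta$. The $\mathfrak o[\beta,\tau]$-span of the elements $\beta^{-\deg\mu}\cO^\mu$ is a subring of $R_S(X)[\beta^{\pm1}]$. Let $\cR(X)$ be its localization at $J$. Then
$$\cR(X)/(\tau,\beta-1)=QK(X)_\Q[q^{-1},J^{-1}],\qquad\cR(X)/(\beta)=QH_S^*(X)_\Q[q^{-1}],$$
and $\tau$ becomes the equivariant parameter.

\begin{prop}
Extend $\iota$ by $\iota(\beta)=\tau$. Then $\iota(\tau)=\beta$, and $\iota$ is an isomorphism from $\cR(X)$ to $\cR(X^\natural)$.
\end{prop}

\proof By (\ref{si}), a $W$-translate of $\cO^w$ is a power of $t$ times $\cO^w$, plus classes $\cO^{w'}$ of smaller codimension with coefficients in $(1-t)^{\ell(w)-\ell(w')}\mathfrak o$. So replacing each $\cO^w$ by a translate does not change the above span. This span contains $\Sigma$ and its inverse, the restriction of $s_\theta(\Sigma)$. Hence $\cR(X)$ is generated over $\mathfrak o[\beta,\tau]$ by $J^{\pm1}$, $\Sigma^{\pm1}$ and the elements $b^\mu=\beta^{-\deg\mu}B^\mu$. Now
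\begin{equation}\label{norm}
\iota(b^\mu)=\frac{y(\mu)}{(1-t)^{\deg\mu}}\;b^{\iota\mu}.
\end{equation}
The coefficient is a product of powers of the $(1-t^{n_i})/(1-t)$, which are units of $\mathfrak o$. So $\iota$ matches the generators of the two rings up to units.\qed

Reducing modulo $(\tau,\beta-1)$ proves Corollary \ref{spec}. Modulo $(\beta,\tau)$, both $J$ and $\Sigma$ become $1$, and translates of a Schubert variety have the same class. For $X$ minuscule, (\ref{norm}) then reads
$$\iota(q)=\Bigl(\prod_in_i^{n_i}\Bigr)q^{-1},\qquad
\iota[X^w]=n_{i_1}\cdots n_{i_\ell}\;q^{-d(w)}[X^{w_Pw}].$$
This is Theorem 1.1 of \cite{cmp2} for these spaces, with its coefficients.

\medskip\noindent{\it Proof of Theorem \ref{sharp}.} Every irreducible component of the spectrum of $R_T\otimes F$ is a curve over $F$ dominating the $q$-line. On $T'$, the characteristic equation (\ref{char}) factors as an irreducible polynomial of degree at least $N$, times at most two factors $1-z$. On a component where $z$ is not constant, (\ref{quad}) expresses all the classes as rational functions of $z$. So there is exactly one such component $Z$. Its function field is $F(z)$, and it is the only component of degree more than two over the $q$-line.

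By (\ref{char}), the function $q$ on $Z$ has a pole of order $N-2\ge3$ at $\infty$ and a double pole at $-1$. Its order at $1$ is $2e-\epsilon$, where $e$ counts the $x_j$ which are trivial on $T'$. Its other zeros come in pairs $x_j^{\pm1}$ of equal order.

Suppose that $\varphi(q)\in F^\times q^{-1}$. Then $\varphi$ preserves $Z$ and matches the zeros of $q$ with its poles, with their orders. If $e=0$ there are three poles and an even number of zeros. If $e>0$ there are two poles, of different orders, whereas exactly two zeros would form a pair. Both cases are impossible, which proves 1.

Under the assumptions of 2, $\Sigma$ is non constant on exactly one component, because $J$ is. In particular $x_1x_2\ne1$, since otherwise $\Sigma=1$ by definition. By (\ref{pi}), $\Sigma$ is then non constant on $Z$, so $\varphi$ preserves $Z$. As $J$ has degree one on $Z$, so does $\Sigma=\pi_1\pi_2$. Hence $\{x_1,x_2\}=\{1,x\}$ with $x\ne1$, and $\varphi$ permutes the four points $0,\infty,x,x^{-1}$.

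Away from these points $\varphi$ matches the zeros of $q$ with its poles. The only pole there is the double pole at $-1$. So there is exactly one zero there, it is double, and it must be $z=1$. Therefore every $x_j$ lies in $\{1,x^{\pm1}\}$ and $2e-\epsilon=2$. This means that $N$ is even and that $T'$ is conjugate to the circle $(t,\dots,t,1,1)$. The circle of Theorem \ref{main} is $(t,1,t^{-1},\dots,t^{-1},1)$, which is conjugate to it.\qed

\end{document}
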